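\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,tikz,tikz-cd,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\op}{\mathcal}
\newcommand{\Operad}{\mathrm{Operad}}
\newcommand{\Bimod}{\mathrm{Bimod}}
\newcommand{\hofiber}{\mathrm{hofiber}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bO}{\mathbf{O}}
\newcommand{\bZ}{\mathbf{Z}}

\begin{document}

\title{On the relative delooping of bimodule mapping spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ducoulombier, Turchin and Willwacher described the homotopy fiber of a map into a derived
operadic mapping space as a derived mapping space of bimodules. We give a short proof, which
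does not assume the absolute delooping theorem and needs no connectivity hypothesis. It rests
on the fact that each cube of the Boardman--Vogt resolution is a facet of a convex polytope in
the bimodule resolution.
\end{abstract}

\maketitle

\section{Introduction}

Consider two reduced topological operads $\op P$ and $\op Q$, a pointed space $X$, and a map
\[
\delta\colon X\to \Operad^h(\op P,\op Q)
\]
to the derived mapping space. The spaces $(\op Q{\circ}X)(n)=\op Q(n)\times X^{\times n}$ form a
bimodule, with left action through $f=\delta_*$ and right action at the $i$-th input through
$\delta_{x_i}$. Ducoulombier, Turchin and Willwacher \cite[Theorem~4.1]{DTW} proved that
\begin{equation}\label{eq:main}
\Bimod^h_{\op P}(\op P,\op Q{\circ}X)\to X\to \Operad^h(\op P,\op Q)
\end{equation}
and its truncations are homotopy fiber sequences when $\op P$ is $\Sigma$-cofibrant, $\op Q$ is
Reedy fibrant, $\op P(1)\simeq *\simeq\op Q(1)$, and $X$ is path-connected.
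Theorem~\ref{th:main} below is this statement, with the same models and the same explicit
equivalence, for an arbitrary pointed space $X$.

The argument of \cite{DTW} reduces \eqref{eq:main} to the case $X=*$, which is the delooping
\begin{equation}\label{eq:abs}
\Omega\Operad^h(\op P,\op Q)\simeq\Bimod^h_{\op P}(\op P,\op Q).
\end{equation}
Most of the difficulty lies there. Ducoulombier \cite{Duc} proves \eqref{eq:abs} by comparing two
doubly indexed towers of fibrations, with the help of diagrams over Reedy categories. In the
non-symmetric setting, Dwyer and Hess \cite{DH} had obtained it from a theorem on monoids in
model categories, an approach extended to symmetric operads by Hoang \cite{Hoang}. For the
non-symmetric associative operad there are also a cellular proof by Turchin \cite{Tur} and a
proof through polynomial monads by Batanin and De Leger \cite{BDL}.

We let the right action vary. Let $\bZ$ be the space of pairs $(g,\phi)$, where $g$ is an operad
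map and $\phi$ is a unit-preserving bimodule map to $\op Q$, with left action $f$ and right action
$g$. We show that $\bZ$ is weakly contractible, so that it can replace the path space of
$\Operad^h(\op P,\op Q)$. The reason is visible in Figure~\ref{fig}. For each tree, $\phi$ has to be
chosen on the interior of a convex polytope, and $g$ on the interior of one of its facets. Choosing
both at once is a horn filling, to which there is no obstruction. The whole proof consists of one
induction over trees and one pullback square. It uses no comparison of towers and no model
structure on operads or bimodules.

Several ingredients are borrowed. The bimodule resolution, the comparison map, and its
factorization through maps with constant $X$-coordinates come from \cite{Duc,DTW}. The use of
pointed bimodules with two different actions is due to Dwyer and Hess, and the contractibility of
$\bZ$ is a mapping space counterpart of their key result \cite[Proposition~5.4]{DH}. Normal forms
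and inductions over trees go back to Boardman and Vogt \cite{BV}, and our polytopes are relatives
of the spaces of metric trees that make up the multiplihedra \cite{BV,MW}. What we add is the
observation that the simultaneous choice of $g$ and $\phi$ is a horn filling, and the resulting
direct proof.

We point out two applications.

\medskip
\noindent\textbf{Application 1: The absolute delooping.}
Taking $X=*$ proves \eqref{eq:abs} for reduced operads. If nothing is assumed on the homotopy types
of $\op P(1)$ and $\op Q(1)$, the argument still gives the fiber sequence of Dwyer--Hess type
\[
\Omega\Operad^h(\op P,\op Q)\to\Bimod^h_{\op P}(\op P,\op Q)\to\op Q(1),
\]
see Remark~\ref{r:DH}.

\medskip
\noindent\textbf{Application 2: Embeddings of discs.}
In \cite{DTW} the sequence \eqref{eq:main} is applied to the little discs operads, with $X$ a Stiefel
manifold or a rotation group, and combined with \cite{DT} to deloop spaces of disc embeddings and
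of framed disc embeddings. Theorem~\ref{th:main} can be used in those deductions without change.

\medskip
Other approaches to embedding spaces and to the related deloopings can be found in
\cite{BW,DL,KK}.

\section{The categories of reduced operads and bimodules}\label{s:prelim}

This section fixes the terminology, which agrees with \cite{Fr,DTW}. Spaces are compactly generated,
fibrations are Serre fibrations, and a map is \emph{acyclic} if it is a weak equivalence. For a finite
group $G$, a \emph{$G$-cofibration} is a retract of a relative cell complex with free cells
$G\times D^m$. Such a map lifts equivariantly against every $G$-map that is an acyclic fibration of
spaces. We use two more standard properties of spaces \cite{Hir,Hov}.

\begin{itemize}
\item[(A)] For a finite CW pair $(K,K')$ and a fibration $p\colon E\to Y$, the map
\[
p^{(K,K')}\colon E^K\to E^{K'}\times_{Y^{K'}}Y^K
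\]
is a fibration, acyclic if $p$ or $K'\subset K$ is acyclic. Dually, a pushout product of
cofibrations is a cofibration, acyclic if one of the factors is.
\item[(B)] Base change along a fibration preserves weak equivalences. Base change along any map
preserves weak equivalences between fibrations.
\end{itemize}

We fix $1\le k\le\infty$. \emph{All sequences, operads and bimodules are $k$-truncated}: only the
components and operations of arity at most $k$ are present. We omit $k$ from the notation.

\subsection{The Reedy fibrations of $\Lambda$-sequences}
A \emph{$\Lambda$-sequence} $\op M$ is a contravariant functor from nonempty finite sets (of
cardinality at most $k$) and injections to spaces. The restriction of $y\in\op M(L)$ to $J\subset L$
is written $y|_J$. The \emph{matching object} is
\[
\op M_{<L}=\lim_{\emptyset\ne J\subsetneq L}\op M(J),
\]
which is a point for $|L|=1$. A map $p\colon\op M\to\op N$ is a \emph{Reedy fibration} if all the maps
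\[
p_L\colon \op M(L)\to \op N(L)\times_{\op N_{<L}}\op M_{<L}
\]
are fibrations, and $\op M$ is \emph{Reedy fibrant} if $\op M\to *$ is a Reedy fibration. We form
$\op M^K$ and $p^{(K,K')}$ arity by arity. Since $(p^{(K,K')})_L=(p_L)^{(K,K')}$, property (A) shows that
$p^{(K,K')}$ is a Reedy fibration whenever $p$ is one. Finally, $\op M$ is \emph{$\Sigma$-cofibrant} if
each $\emptyset\to\op M(n)$ is a $\Sigma_n$-cofibration.

\subsection{The operads and their bimodules}
A \emph{reduced operad} is a $\Lambda$-sequence with an operad structure in positive arities such that
\begin{equation}\label{eq:restr}
a(b_1,\dots,b_r)|_J=a|_I\bigl((b_i|_{J_i})_{i\in I}\bigr).
\end{equation}
Here $J_i$ is the set of inputs of $b_i$ that lie in $J$, and $I=\{i: J_i\neq\emptyset\}$. A
\emph{bimodule} over a reduced operad is a $\Lambda$-sequence with commuting left and right actions,
both subject to \eqref{eq:restr}. Morphisms commute with restrictions. Mapping spaces are topologized
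as subspaces of the products of the aritywise mapping spaces. If $\op M$ is an operad or a bimodule,
so is $\op M^K$, and a morphism to $\op M^K$ is a family of morphisms to $\op M$ parametrized by $K$.

\begin{ex}\label{ex:QX}\textit{The bimodules $\op Q_g$ and $\op Q{\circ}X$.}

\noindent Fix a map $f\colon\op A\to\op Q$ of reduced operads. For a second such map $g$, we write
$\op Q_g$ for $\op Q$ with $\op A$ acting through $f$ on the left and through $g$ on the right. Given
$\delta\colon X\to\Operad(\op A,\op Q)$ with $\delta_*=f$, put $(\op Q{\circ}X)(L)=\op Q(L)\times X^L$. The
left action applies $f(a)$ to the $\op Q$-coordinates and concatenates the $X$-coordinates. The right
action of $a\in\op A(m)$ is
\[
(q;x_1,\dots,x_n)\circ_i a=\bigl(q\circ_i\delta_{x_i}(a);\,x_1,\dots,x_i,\dots,x_i,\dots,x_n\bigr),
\]
with $x_i$ repeated $m$ times. Forgetting $q$ gives a bimodule $X^{\times\bullet}$ and a bimodule map
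$p\colon \op Q{\circ}X\to X^{\times\bullet}$. The map $p_L$ is the product of $\op Q(L)\to\op Q_{<L}$ with
the identity of $X^L$, so $p$ is a Reedy fibration if $\op Q$ is Reedy fibrant. The map
$X^L\to (X^{\times\bullet})_{<L}$ is a homeomorphism for $|L|\ge2$, and it is $X\to *$ for $|L|=1$.
\end{ex}

\section{The Boardman--Vogt resolutions and their cells}\label{s:cells}

From here on $\op P$ is a $\Sigma$-cofibrant reduced operad. We recall the operad $W\op P$ and the
$W\op P$-bimodule $B\op P$, describe their cells, and prove a lifting property. These objects are
cofibrant replacements of $\op P$ \cite{BM,Fr,Duc,DFT}. This explains the superscripts $h$ in the
introduction, but it will not be used.

\subsection{The resolution of the operad}
Trees are finite, rooted and non-planar, and every vertex has at least one input. The root is at the
bottom. We write $E(T)$ for the set of inner edges of $T$. A tree is \emph{smaller} than another if it
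has fewer edges in total, leaves included. Put
\[
\op P(T)=\prod_{v}\op P(\mathrm{in}(v)),
\]
and let $\op P'(T)\subset\op P(T)$ be the subspace where some unary vertex is labelled by the unit.

The space $W\op P(L)$ is the quotient of $\coprod_T\op P(T)\times[0,1]^{E(T)}$, where $T$ runs over the
trees with set of leaves $L$, by two \emph{moves}. We call the coordinates $\ell_e\in[0,1]$
\emph{lengths}.
\begin{itemize}
\item[$\blacktriangleright$] An edge of length $0$ is contracted, and the labels of its ends are
composed.
\item[$\blacktriangleright$] A vertex labelled by the unit is erased. Its two edges merge into one, which
gets the maximum of the two lengths if it is an inner edge.
\end{itemize}
Composition grafts trees along an edge of length $1$, and the vertexless tree is the unit. Restriction
to $J$ removes the branches that have no leaf in $J$ and restricts the remaining labels.

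\begin{lemma}\label{l:labels}
The inclusion $\op P'(T)\subset\op P(T)$ is an $\Aut(T)$-cofibration, where automorphisms may permute
the leaves. It is acyclic if $T$ has one leaf and at least one vertex, and $\op P(1)$ is weakly
contractible.
\end{lemma}

\begin{proof}
The pair depends functorially on the pointed symmetric sequence underlying $\op P$. For the first
claim we may therefore pass to retracts and assume that each $\op P(n)$ is built from free
$\Sigma_n$-cells. After subdividing one cell, the unit is a $0$-cell. Products of cells then make
$\op P(T)$ a cell complex with subcomplex $\op P'(T)$. A nontrivial automorphism of $T$ fixes some vertex
and permutes its inputs nontrivially, so it moves every cell. In the second claim the inclusion is an
iterated pushout product of the acyclic cofibration $\{1\}\subset\op P(1)$.
\end{proof}

\subsection{The resolution of the bimodule}
Following \cite{Duc,DTW}, a point of $B\op P$ is represented by a tree in which each vertex has a label
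in $W\op P$ and a \emph{height} in $[0,1]$. Heights do not decrease from the root to the leaves.
Vertices labelled by the unit may be erased, and an edge whose ends have the same height may be
contracted by composing in $W\op P$. The left action grafts a vertex of height $0$ and the right action
grafts one of height $1$. Restrictions are defined as in $W\op P$. We write $\eps\in B\op P(1)$ for the
vertexless tree, and
\[
\hat a=\eps\circ_1a
\]
for the point $a\in W\op P$ placed at height $1$.

It is convenient to unfold the labels. For a tree $T$, let $C(T)$ be the space of all lengths
$\ell_e\in[0,1]$ on the inner edges and nondecreasing heights $h(v)\in[0,1]$ on the vertices such that
\emph{the height changes only along edges of length $1$}. Then
\begin{equation}\label{eq:cells}
B\op P(L)=\Bigl(\coprod_T\op P(T)\times C(T)\Bigr)\Big/\text{the two moves}.
\end{equation}
Indeed, to pass from left to right, substitute for each vertex the tree that labels it, and give the old
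edges length $1$. To pass back, cut along edges of length $1$. By the contraction relation, any set of
such edges that includes all changes of height gives the same point. The two constructions respect the
relations and are mutually inverse. The first is continuous because products of quotient maps are
quotient maps. The second is continuous on each of the finitely many closed subsets where a given set of
cuts is allowed. We call $\op P(T)\times C(T)$ the \emph{cell} of $T$.

A representative is \emph{irreducible} if no move applies to it. Consider irreducible representatives
with at least one vertex. The corresponding point of $W\op P$ is \emph{prime} if all lengths are less
than $1$. The corresponding point of $B\op P$ is \emph{prime} if all heights lie in $(0,1)$.

\begin{lemma}\label{l:free}
Forget the topology and the restrictions to proper subsets. Then $W\op P$ is the free operad on its prime
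points, and $B\op P$ is the free $W\op P$-bimodule on $\eps$ and its prime points. Every point has a unique
irreducible representative.
\end{lemma}

\begin{proof}
Each move lowers the number of vertices. The results of two moves on the same representative have a
common reduction, by the associativity and unit axioms for $\op P$ and for the monoid $([0,1],\max,0)$.
Induction on the number of vertices gives the last claim.

Grafting irreducible representatives along edges of length $1$ preserves irreducibility. Hence cutting
all edges of length $1$ gives the unique expression of a point of $W\op P$ as a composite of primes. In
$B\op P$, separate the vertices into those of height $0$, of height in $(0,1)$, and of height $1$. Edges
between different layers have length $1$. This gives the unique expression of a point in the form
$a(y_1,\dots,y_r)(c_1,\dots,c_s)$, with $a,c_j\in W\op P$ and each $y_i$ prime or equal to $\eps$.
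\end{proof}

\begin{rem}\label{r:trunc}
In \cite{DTW} the truncated mapping spaces are written $\Operad(W\op P_k,-)$ and
$\Bimod_{W\op P}(B\op P_k,-)$, where $W\op P_k$ and $B\op P_k$ are the subobjects of the untruncated
resolutions generated in arities at most $k$. These are the same spaces as ours. By Lemma~\ref{l:free} a
truncated map extends uniquely to $W\op P_k$ or $B\op P_k$, and by \eqref{eq:restr} the extension commutes
with restrictions. It is continuous, also in families, because the preimage of the subobject in a cell is a
finite union of closed sets, on each of which one fixed cutting of the tree computes the extension.
\end{rem}

Let $T$ have at least one vertex. The points of $C(T)$ at which all heights equal $1$ form a copy of the
cube $[0,1]^{E(T)}$ of $W\op P$. Let $F(T)\cong(0,1)^{E(T)}$ be the corresponding open cube.

\begin{lemma}\label{l:horn}
The space $C(T)$ is a convex polytope. Its interior consists of the points with all lengths positive and
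all heights in $(0,1)$. The set $F(T)$ is an open facet, and the \emph{horn}
\[
H(T)=\partial C(T)\setminus F(T)
\]
is a deformation retract of $C(T)$.
\end{lemma}

\begin{proof}
Let $t$ be the height of the root vertex. For an inner edge $e$ with lower end $e^-$ and upper end $e^+$, put
$u_e=\ell_e+h(e^+)-h(e^-)$. These coordinates determine the point:
\[
\ell_e=\min(u_e,1),\qquad h(v)=t+\sum_{e\text{ below }v}\max(u_e-1,0).
\]
They identify $C(T)$ with the bounded subset of $\mathbb R\times\mathbb R^{E(T)}$ given by
\[
t\ge0,\qquad u_e\ge0,\qquad t+\sum_{e\in S}(u_e-1)\le1,
\]
where $S$ runs over the sets of inner edges lying on a common path to the root. Making all inequalities
strict gives the stated interior. For $S=\emptyset$ the inequality is $t\le1$, and $F(T)$ is the locus where
this is the only equality. The point with $t=5/4$ and all $u_e=1/2$ violates $t\le 1$ and satisfies the
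other inequalities strictly. Moving along the rays that issue from this point deforms $C(T)$ onto the union
$H(T)$ of the other facets.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.7]
\fill[black!8] (0,0)--(2,0)--(1,1)--(0,1)--cycle;
\draw[very thick] (0,1)--(0,0)--(2,0)--(1,1);
\draw[dashed] (0,1)--(1,1);
\node[above] at (.5,1) {$t=1$: the cube of $W\op P$};
\node[left] at (0,.5) {$u=0$: contraction};
\node[below] at (1,0) {$t=0$: left action};
\node[right] at (1.55,.55) {$t+u=2$: right action};
\end{tikzpicture}
\caption{The polytope $C(T)$ of a tree with two vertices. The horn is drawn in bold.}\label{fig}
\end{figure}

\subsection{A lifting property}

\begin{defn}
Let $f\colon W\op P\to\op Q$ be a map of reduced operads. An \emph{$f$-pair} $(g,\phi)$ consists of an operad
map $g\colon W\op P\to\op Q$ and a bimodule map $\phi\colon B\op P\to\op Q_g$ with $\phi(\eps)=1$.
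\end{defn}

In an $f$-pair one has $g(a)=\phi(\hat a)$. Thus $g$ is the restriction of $\phi$ to the facets $t=1$.

\begin{prop}\label{p:lift}
Let $p\colon\op M\to\op N$ be a Reedy fibration.
\begin{itemize}
\item[(a)] Suppose that $p$ and $f\colon W\op P\to\op M$ are maps of reduced operads. Then every $pf$-pair
$(\bar g,\bar\phi)$ lifts to an $f$-pair $(g,\phi)$.
\item[(b)] Suppose that $p$ is a map of $W\op P$-bimodules. Assume either that all $p_L$ are acyclic, or that
$\op P(1)$ is weakly contractible and $p_L$ is acyclic for $|L|\ge2$. Then every bimodule map
$\bar\phi\colon B\op P\to\op N$ lifts to a bimodule map $\phi\colon B\op P\to\op M$, and $\phi(\eps)$ may be any
prescribed point over $\bar\phi(\eps)$.
\end{itemize}
\end{prop}

\begin{proof}
We prove both parts together. For a tree $T$ with at least one vertex, put $C'(T)=H(T)$ in case (a) and
$C'(T)=\partial C(T)$ in case (b), and let
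\[
D(T)=\op P'(T)\times C(T)\ \cup\ \op P(T)\times C'(T).
\]
Call the points of the cell outside $D(T)$ \emph{generators}. By Lemma~\ref{l:horn}, the generators are the
primes of $B\op P$ together with, in case (a), the points $\hat a$ for $a$ a prime of $W\op P$.

By Lemma~\ref{l:free}, any equivariant choice of values on the generators extends uniquely to an equivariant
map of sets $\phi$ that has the prescribed value at $\eps$ and satisfies
\begin{equation}\label{eq:mult}
\phi\bigl(a(y_1,\dots,y_r)\bigr)=a\bigl(\phi(y_1),\dots,\phi(y_r)\bigr),\qquad
\phi(y\circ_ia)=\phi(y)\circ_ia.
\end{equation}
In case (a) the element $a$ acts on $\op M$ by $f(a)$ on the left and by $g(a)=\phi(\hat a)$ on the right: one
first extends $g$ from the primes to an operad map, and then extends $\phi$ to a bimodule map into
$\op M_g$. Say that $\phi$ is \emph{good} on a subset of a cell if it is continuous there, lifts $\bar\phi$,
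and satisfies $\phi(y|_J)=\phi(y)|_J$ for all points $y$ of the subset and all $J$. By \eqref{eq:cells}, it
suffices to choose the values so that $\phi$ is good on every cell.

We use induction on the size of the tree, starting from $\eps$. Suppose that the values have been chosen for
all trees smaller than $T$. They determine $\phi$ on the cells of these trees, since moves and passage to
subtrees do not increase the size. Assume that $\phi$ is good on these cells.

The space $D(T)$ is the union of finitely many closed subsets of the following kinds.
\begin{itemize}
\item[$\blacktriangleright$] A given label is the unit, or a given edge has length $0$. A move takes the point
to a smaller cell.
\item[$\blacktriangleright$] A given subtree containing the root vertex has height $0$, and the inner edges
joining it to the rest of $T$ have length $1$. The point is $a(y_1,\dots,y_r)$ with all $y_i$ in smaller cells.
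\item[$\blacktriangleright$] A given inner edge has length $1$ and its upper end has height $1$. The point is
$y\circ_ia$ with both $y$ and $\hat a$ in smaller cells.
\item[$\blacktriangleright$] In case (b) only: all heights equal $1$. The point is $\eps\circ_1a$.
\end{itemize}
To check that the list is complete, take a point of $\partial C(T)$ with positive lengths. Some height is $0$ or
$1$, and heights change only along edges of length $1$. So the point is of the second or third kind unless all
heights are $1$ and all lengths are less than $1$, that is, unless it lies in $F(T)$.

On each of these subsets the pieces depend continuously on the point. There $\phi$ is already determined by
\eqref{eq:mult}, and it is good by \eqref{eq:restr} and the inductive hypothesis. The formulas agree on overlaps,
because they all compute the map given by Lemma~\ref{l:free}. Hence $\phi$ is good on $D(T)$.

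Let $L$ be the set of leaves of $T$. For $\emptyset\ne J\subsetneq L$, restriction to $J$ maps the whole cell of
$T$ continuously to a smaller cell. We obtain a commutative square of $\Aut(T)$-spaces
\[
\begin{tikzcd}[column sep=9em]
D(T)\ar[r,"\phi"]\ar[d,hook] & \op M(L)\ar[d,"p_L"]\\
\op P(T)\times C(T)\ar[r,"{y\,\mapsto\,(\bar\phi(y),\,(\phi(y\vert_J))_J)}"']\ar[ur,dashed]
 & \op N(L)\times_{\op N_{<L}}\op M_{<L}.
\end{tikzcd}
\]
An equivariant diagonal is exactly a choice of values on the new generators that makes $\phi$ good on the cell.
By adjunction, we must lift $\op P'(T)\subset\op P(T)$ equivariantly against the fibration
$(p_L)^{(C(T),C'(T))}$. In case (a) this fibration is acyclic by Lemma~\ref{l:horn} and (A). In case (b) it is
acyclic whenever $p_L$ is. In both situations the lift exists by Lemma~\ref{l:labels}. The only remaining
possibility is that $|L|=1$ and $\op P(1)$ is weakly contractible. Then $\Aut(T)$ is trivial and
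$\op P'(T)\subset\op P(T)$ is an acyclic cofibration, so again the lift exists.

We make this choice for one tree in each isomorphism class and transport it to the others by relabelling the
leaves. This completes the induction.
\end{proof}

\section{The homotopy fiber sequence}\label{s:main}

Throughout this section $\op Q$ is a Reedy fibrant reduced operad and $\bO=\Operad(W\op P,\op Q)$. We fix a
pointed space $X$ and a map $\delta\colon X\to\bO$, and put $f=\delta_*$. The space $\hofiber(\delta)$ consists of
the pairs $(x,\gamma)$, where $\gamma$ is a path in $\bO$ from $f$ to $\delta_x$.

\begin{thm}\label{th:main}
Let $\op P$ and $\op Q$ be reduced operads, with $\op P$ $\Sigma$-cofibrant, $\op Q$ Reedy fibrant, and
$\op P(1)$ and $\op Q(1)$ weakly contractible. For every pointed space $X$ and every truncation level
$1\le k\le\infty$,
\[
\Bimod_{W\op P}(B\op P,\op Q{\circ}X)\longrightarrow X\overset{\delta}{\longrightarrow}\Operad(W\op P,\op Q)
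\]
is a homotopy fiber sequence. Here the first map takes the $X$-coordinate of the value at $\eps$. More precisely,
there is an explicit weak equivalence
$\psi\colon\hofiber(\delta)\to\Bimod_{W\op P}(B\op P,\op Q{\circ}X)$ over $X$.
\end{thm}

By Remark~\ref{r:trunc}, the cases $k=\infty$ and $k<\infty$ give the two sequences of \cite[Theorem~4.1]{DTW}.

\begin{proof}
Let $\bZ$ be the space of $f$-pairs, and let $\pi\colon\bZ\to\bO$ send $(g,\phi)$ to $g$. We define $\psi$ as the
composite of two maps over $X$,
\[
\hofiber(\delta)\overset{\psi'}{\longrightarrow}X\times_{\bO}\bZ
\overset{\psi''}{\longrightarrow}\Bimod_{W\op P}(B\op P,\op Q{\circ}X).
\]
They are constructed below and shown to be weak equivalences in Theorems~\ref{th:const} and~\ref{th:path}.
\end{proof}

\subsection{The maps with constant $X$-coordinates}
The map $\psi''$ sends $(x,\delta_x,\phi)$ to the bimodule map $y\mapsto(\phi(y);x,\dots,x)$.

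\begin{lemma}\label{l:fib}
For a Reedy fibration $p\colon\op M\to\op N$ of $W\op P$-bimodules, the map
\[
\rho\colon\Bimod_{W\op P}(B\op P,\op M)\to\Bimod_{W\op P}(B\op P,\op N)\times_{\op N(1)}\op M(1),
\qquad \phi\mapsto(p\phi,\phi(\eps)),
\]
is a fibration. It is acyclic if $\op P(1)$ is weakly contractible and $p_L$ is acyclic for $|L|\ge2$.
\end{lemma}

\begin{proof}
Lifting $K'\subset K$ against $\rho$ amounts to lifting a bimodule map along $p^{(K,K')}$, with a prescribed value at
$\eps$. By (A), Proposition~\ref{p:lift}(b) applies to the pairs $(D^m\times[0,1],D^m\times\{0\})$. Under the additional
hypotheses it also applies to the pairs $(D^m,S^{m-1})$, $m\ge0$.
\end{proof}

\begin{thm}\label{th:const}
The map $\pi\colon\bZ\to\bO$ is a fibration. If $\op P(1)$ and $\op Q(1)$ are weakly contractible, then $\psi''$ is a
weak equivalence.
\end{thm}

\begin{proof}
Let $c_x\colon B\op P\to X^{\times\bullet}$ be the bimodule map all of whose coordinates equal $x$. By
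Example~\ref{ex:QX}, a lift of $c_x$ to $\op Q{\circ}X$ is a bimodule map $B\op P\to\op Q_{\delta_x}$. So the square
\[
\begin{tikzcd}[column sep=5em]
X\times_{\bO}\bZ\ar[r,"{\psi''}"]\ar[d] & \Bimod_{W\op P}(B\op P,\op Q{\circ}X)\ar[d,"\rho"]\\
X\ar[r,"{x\,\mapsto\,(c_x,1)}"] & \Bimod_{W\op P}(B\op P,X^{\times\bullet})\times\op Q(1)
\end{tikzcd}
\]
is a pullback. Its right side is a fibration, by Lemma~\ref{l:fib} for $\op Q{\circ}X\to X^{\times\bullet}$. Hence so is
its left side. For $X=\bO$ and $\delta=\mathrm{id}$ this is the first claim.

Now let $\op P(1)$ and $\op Q(1)$ be weakly contractible. By Lemma~\ref{l:fib} for $X^{\times\bullet}\to*$, evaluation at
$\eps$ is a weak equivalence $\Bimod_{W\op P}(B\op P,X^{\times\bullet})\to X$. Its section $x\mapsto c_x$ is then a weak
equivalence, and so is the bottom of the square. Property (B) gives the second claim.
\end{proof}

\subsection{The comparison with the path space}
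Let $\Pi$ be the space of paths $\gamma$ in $\bO$ with $\gamma_0=f$. Such a path determines a map
$\phi_\gamma\colon B\op P\to\op Q$: given a tree with labels $a_v\in W\op P$ and heights $h(v)$, compose the elements
$\gamma_{h(v)}(a_v)\in\op Q$ along the tree. Since each $\gamma_t$ is a map of reduced operads, this respects the relations
of $B\op P$ and the restrictions. Vertices of height $0$ contribute through $f$ and those of height $1$ through $\gamma_1$, so
$(\gamma_1,\phi_\gamma)$ is an $f$-pair. We get a continuous map
\[
\Phi\colon\Pi\to\bZ,\qquad\gamma\mapsto(\gamma_1,\phi_\gamma),
\]
over $\bO$. Define $\psi'$ to be its base change along $\delta$. The composite $\psi''\psi'$ is the map $\psi$ of \cite{DTW}.

\begin{thm}\label{th:path}
The space $\bZ$ is weakly contractible, and $\psi'$ is a weak equivalence.
\end{thm}

\begin{proof}
For $m\geq 0$, a map $S^{m-1}\to\bZ$ is an $f$-pair with values in $\op Q^{S^{m-1}}$, where $f$ is viewed as a constant family.
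By Proposition~\ref{p:lift}(a) it lifts along the Reedy fibration $\op Q^{D^m}\to\op Q^{S^{m-1}}$, that is, it extends to
$D^m$. So $\bZ$ is weakly contractible. As $\Pi$ is contractible, $\Phi$ is a weak equivalence. Both $\Pi\to\bO$ and
$\pi\colon\bZ\to\bO$ are fibrations, so $\psi'$ is a weak equivalence by (B).
\end{proof}

\begin{rem}\label{r:DH}
Theorem~\ref{th:path} does not use the contractibility of $\op P(1)$ or $\op Q(1)$. For $X=*$ it identifies $\Omega\bO$ with
$\pi^{-1}(f)$. By Lemma~\ref{l:fib} for $\op Q_f\to*$, the latter is the fiber over the unit of the fibration
$\Bimod_{W\op P}(B\op P,\op Q_f)\to\op Q(1)$. This is the fiber sequence of Application~1.
\end{rem}

\end{document}
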